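\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nor}[1]{\|{#1}\|}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathcal H}
\newcommand{\LK}{L_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of Mercer theorem for vector-valued measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Mercer theorem of De Vito, Umanit\`a and Villa
for measurable $\C^n$-reproducing kernels whose Hilbert space is separable.
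The proof rests on one observation: a Lipschitz function with small $L^2$
norm is small on every small ball of positive measure. This bounds the
remainder of the Mercer series in terms of the largest omitted eigenvalue.
Uniform convergence on compact sets follows at once, and the completeness of
the eigenfunctions in the reproducing kernel Hilbert space is a corollary.
\end{abstract}

\section{Introduction}

A reproducing kernel Hilbert space (RKHS) $\hh_K$ of functions from a set $X$
into $\C^n$ is determined by a matrix-valued kernel $K$. Once a measure on
$X$ is chosen, the same kernel defines an integral operator, and Mercer
theorem \cite{Mer09} recovers $K$ from the eigenvalues $\sigma_i$ and the
eigenfunctions $f_i$ of this operator. For a continuous scalar kernel on a
compact metric space, and a finite measure of full support, it reads
\[
K(x,t)=\sum_{i\in I}\sigma_i f_i(x)\overline{f_i(t)},\qquad x,t\in X,
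\]
with uniform convergence.

These hypotheses have been weakened in several directions. Noncompact domains
are treated in \cite{Sun05}, operator-valued kernels in \cite{CDT06}, and
scalar kernels on measurable spaces in \cite{SS12}. De Vito, Umanit\`a and
Villa \cite{DUV} require only that $K$ be measurable and $\hh_K$ separable.
They let the kernel define the topology of $X$, reweight the measure so that
the integral operator is compact, and obtain uniform convergence on the
compact subsets of the support. Their theorem is the subject of this note.

The proof in \cite{DUV} transports the kernel, the RKHS and the measure to a
metric quotient of $X$, proves a Mercer theorem there, and transports the
result back. On the quotient it follows the most economical scheme we know
of, which is also that of the recent account \cite{Ghe25}; compare
\cite{SS12}. The scheme has three stages. The singular value decomposition of
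the embedding of $\hh_K$ into $L^2$, together with a description of its null
space, identifies the closed span of the eigenfunctions. Expanding the kernel
in this basis gives pointwise convergence. Dini's theorem on the diagonal and
the Cauchy--Schwarz inequality then give uniform convergence. The classical
proof \cite[\S 98]{RN} also establishes pointwise convergence first and ends
with Dini's theorem.

We work on $X$ itself and replace the three stages by one inequality. Let $h$
be a function in the unit ball of $\hh_K$ which is orthogonal to all the
eigenfunctions with eigenvalue larger than $\eps$. Then
\begin{enumerate}[i)]
\item $\nor{h}_2^2\le\eps$, so any ball of measure $m>0$ contains a point
where $h$ has size at most $\sqrt{\eps/m}$;
\item $h$ is $1$-Lipschitz for the distance defined by the kernel, so it has
size at most $2r+\sqrt{\eps/m}$ on the whole ball, $r$ being the radius.
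\end{enumerate}
The remainder of the Mercer series at $(x,x)$ has norm
$\sup_h\nor{h(x)}^2$, and a compact set is covered by finitely many small
balls. This proves uniform convergence directly, with an explicit error
bound.

The ingredients are known. The topology and the reweighted measure are those
of \cite{DUV}, which builds on \cite{SZ09}. The factorization of the integral
operator through $\hh_K$, and the orthonormality it implies, are standard
\cite{CDT06,SS12}. The quantity $\sup_h\nor{h(x)}$ is the power function of
kernel approximation, and $\nor{h}_2^2\le\eps$ is the usual width estimate
for eigenspaces, see \cite{SaSc16}. The work closest in spirit is that of
Takhanov \cite{Tak23}, who bounds the remainder for smooth scalar kernels on
Euclidean domains by the Gagliardo--Nirenberg inequality, of which i) and ii)
are a rudimentary form; see \cite{Rad26} for further rates. Takhanov's
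argument takes Mercer theorem as an input. What we add is that, in the
distance defined by the kernel, an estimate of this kind needs no smoothness
and proves the theorem itself.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:main} states the
theorem and explains three points where the wording of \cite{DUV} needs care.
The inequality is proved in Section~\ref{sec:ball}, and the theorem is
deduced from it in Section~\ref{sec:proofs}. The appendix contains the
factorization of the integral operator. No result of \cite{DUV} is used.

\section{Preliminaries and notation}\label{sec:prel}

Inner products are linear in the first argument. We write $\nor{\cdot}$ for
the Euclidean norm of $\C^n$ and for all operator norms, $e_1,\dots,e_n$ for
the canonical basis, and $f^j$ for the $j$-th component of a $\C^n$-valued
function $f$. The subscripts $K$ and $2$ refer to $\hh_K$ and to $L^2$.

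A map $K:X\times X\to M_n(\C)$ is a \emph{$\C^n$-reproducing kernel} if
$K(x,t)^*=K(t,x)$ and $\sum_{p,q}\scal{K(x_p,x_q)y_q}{y_p}\ge0$ for all
finite families $x_p\in X$, $y_p\in\C^n$. Its RKHS $\hh_K$ is the Hilbert
space of functions $X\to\C^n$ in which the functions $K_xy=K(\cdot,x)y$ span
a dense subspace and satisfy $\scal{h}{K_xy}_K=\scal{h(x)}{y}$ for all
$h\in\hh_K$, see \cite{Aro50,CDT06}. In terms of the operators
$K_x:\C^n\to\hh_K$,
\begin{equation}\label{rep}
h(x)=K_x^*h,\qquad K(x,t)=K_x^*K_t,\qquad \nor{K(x,x)}=\nor{K_x}^2 .
\end{equation}
If $X$ carries a $\sigma$-algebra, we call $K$ \emph{measurable} when
$K(\cdot,t)$ is measurable for every $t$. Jointly measurable kernels have
this property. A family $\{\varphi_i\}$ in a Hilbert space is a
\emph{Parseval frame} if
$\nor{\varphi}^2=\sum_i\abs{\scal{\varphi}{\varphi_i}}^2$ for every vector
$\varphi$.

We use two textbook facts on compact operators \cite{RN}. First, an operator
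between Hilbert spaces is compact if it maps weakly null sequences to norm
null sequences. The second is the Hilbert--Schmidt theorem: if $L$ is compact
and positive, then $(\ker L)^\perp$ has a countable orthonormal basis of
eigenvectors. For any such basis $\{u_i\}$ the eigenvalues $\sigma_i$ are
positive, only finitely many of them exceed a given $\eps>0$, and
$L=\sum_i\sigma_i\scal{\cdot}{u_i}u_i$.

\section{Mercer theorem for measurable kernels}\label{sec:main}

Throughout the paper $(X,\mathcal A)$ is a measurable space, $\mu$ is a
finite measure on $\mathcal A$, and $K$ is a measurable $\C^n$-reproducing
kernel with $\hh_K$ separable. We give $X$ the topology $\tau_K$ of the
pseudo-metric
\[
d(x,t)=\nor{K_x-K_t},
\]
whose open balls are denoted by $B(x,r)$. By \eqref{rep}, $K$ is continuous
and
\begin{equation}\label{lip}
\nor{h(x)-h(t)}\le d(x,t)\,\nor{h}_K,\qquad h\in\hh_K,\quad x,t\in X .
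\end{equation}
The following lemma ensures that the objects in the theorem are well defined.

\begin{lemma}\label{support}
The functions in $\hh_K$, the map $x\mapsto\nor{K_x}$ and the open subsets of
$X$ are measurable. There is a smallest closed set $S=\supp\mu$ of full
measure, and every ball centred in $S$ has positive measure.
\end{lemma}

Define a finite measure $\nu$ on $\mathcal A$, with the same null sets as
$\mu$, by
\begin{equation}\label{nu}
\mathrm{d}\nu(x)=\frac{\mathrm{d}\mu(x)}{1+\nor{K(x,x)}},
\qquad\text{so that}\qquad \int_X\nor{K_x}^2\dd\nu(x)<+\infty .
\end{equation}
For $u\in L^2=L^2(X,\nu;\C^n)$ set
\begin{equation}\label{L}
(\LK u)(x)=\int_XK(x,t)u(t)\dd\nu(t),\qquad x\in X .
\end{equation}
By Lemma~\ref{embedding} in the appendix, the integral exists for every $x$,
the function $\LK u$ belongs to $\hh_K$, and $\LK$ is compact and positive as
an operator on $L^2$. We can now state Theorem~3.2 of \cite{DUV}.

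\begin{theorem}\label{main}
There is a countable family $\{f_i\}_{i\in I}$ of functions $X\to\C^n$ such
that
\begin{enumerate}[a)]
\item each $f_i$ is $\tau_K$-continuous;
\item $\{f_i\}_{i\in I}$ is an orthonormal basis of
$(\ker\LK)^\perp\subset L^2$, and $\LK f_i=\sigma_if_i$ on $X$ with
$\sigma_i>0$.
\end{enumerate}
Every family with these two properties satisfies the following.
\begin{enumerate}[i)]
\item For $x,t\in S$ and $l,j=1,\dots,n$,
\begin{equation}\label{mercer}
K(x,t)_{lj}=\sum_{i\in I}\sigma_if_i^l(x)\overline{f_i^j(t)},
\end{equation}
and the series converges, in any order, uniformly on the compact subsets of
$S\times S$.
\item The family $\{\sqrt{\sigma_i}f_i\}_{i\in I}$ is orthonormal in $\hh_K$.
\item If $S=X$, it is an orthonormal basis of $\hh_K$.
\item For each $j$, the functions $\sqrt{\sigma_i}f_i^j$, restricted to $S$,
form a Parseval frame in the RKHS $\hh_{K_j}$ of the scalar kernel
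$K_j(x,t)=K(x,t)_{jj}$, $x,t\in S$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{wording}
The wording differs from the arXiv version of \cite{DUV} at three points,
each of which is forced.
\begin{enumerate}[1.]
\item The series is printed there with the bar on the other factor, in which
case its sum is $\overline{K(x,t)_{lj}}$. A rank-one kernel
$\phi(x)\overline{\phi(t)}$, whose eigenfunction is a multiple of $\phi$,
shows that \eqref{mercer} is the right form.
\item We read the eigenvalue equation at every point, as \eqref{L} allows.
If it is assumed only almost everywhere, the theorem applies to
$\tilde f_i=\sigma_i^{-1}\LK f_i$. The set where $\tilde f_i\ne f_i$ is open
and null, so it does not meet $S$. Hence i), iii) and iv) hold for the $f_i$
themselves, and so does ii) if $S=X$. For $S\neq X$, item ii) needs the
pointwise reading. Indeed, take $X=\{1,2\}$, $n=1$, $K(x,t)=\delta_{xt}$ and
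$\mu=2\delta_1$. Then $\nu=\delta_1$, $\hh_K=\C^2$, and $f=(1,1)$ is a
normalized eigenvector in $L^2$ with $\sigma=1$, but $\nor{f}_K=\sqrt2$.
\item Item iv) is printed there without the restriction to $S$. The two
versions coincide if $S=X$. In the example above the unrestricted one is
false, because a single vector is not a frame in $\C^2$.
Remark~\ref{unrestricted} shows that our proof gives the unrestricted version
whenever it is true.
\end{enumerate}
\end{remark}

\section{The remainder on a ball}\label{sec:ball}

Let $\{f_i\}_{i\in I}$ be any family satisfying a) and b), and put
$g_i=\sqrt{\sigma_i}f_i$. Let $J:\hh_K\to L^2$ send a function to its class.
By Lemma~\ref{embedding}, $J^*u$ is the function \eqref{L}, so b) says that
$\sigma_if_i=J^*f_i$. Thus $g_i=J^*f_i/\sqrt{\sigma_i}$ belongs to $\hh_K$,
and
\begin{equation}\label{on}
\scal{g_i}{g_k}_K=\frac{\scal{JJ^*f_i}{f_k}_2}{\sqrt{\sigma_i\sigma_k}}
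=\delta_{ik}.
\end{equation}
For a finite set $F\subset I$ we can therefore define an orthogonal
projection $Q_F$ of $\hh_K$, and a number $\eps_F$, by
\[
Q_Fh=h-\sum_{i\in F}\scal{h}{g_i}_K\,g_i,\qquad
\eps_F=\sup_{i\notin F}\sigma_i\qquad(\sup\emptyset=0).
\]
Limits in $F$ are taken along the finite subsets of $I$, ordered by
inclusion. By the Hilbert--Schmidt theorem, $\eps_F\to0$.

\begin{proposition}\label{key}
If $B$ is a ball of radius $r$ with $\nu(B)>0$, then
\begin{equation}\label{bound}
\nor{Q_FK_x}\le 2r+\sqrt{\eps_F/\nu(B)}\qquad\text{for all }x\in B .
\end{equation}
\end{proposition}

\begin{proof}
Since $JJ^*=\LK$, we have
\[
(JQ_F)(JQ_F)^*=JQ_FJ^*=\LK-\sum_{i\in F}\sigma_i\scal{\cdot}{f_i}_2f_i
=\sum_{i\notin F}\sigma_i\scal{\cdot}{f_i}_2f_i ,
\]
so $\nor{JQ_F}^2=\eps_F$. Let $h=Q_Fg$ with $\nor{g}_K\le1$. Then
$\int_B\nor{h(t)}^2\dd\nu(t)\le\eps_F$, hence
$\nor{h(t)}^2\le\eps_F/\nu(B)$ for at least one $t\in B$. As
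$\nor{h}_K\le1$, inequality \eqref{lip} gives
\[
\nor{K_x^*Q_Fg}=\nor{h(x)}\le d(x,t)+\nor{h(t)}\le 2r+\sqrt{\eps_F/\nu(B)} .
\]
This bounds the norm of $K_x^*Q_F$, which is the adjoint of $Q_FK_x$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{support}]
Each $h\in\hh_K$ is the limit in norm, hence pointwise, of a sequence of
finite sums of functions $K(\cdot,t)y$, so it is measurable. If $D$ is a
countable dense subset of the unit ball of $\hh_K$, then by \eqref{rep}
\[
\nor{K_x}=\sup_{h\in D}\nor{h(x)},\qquad
d(x,t)=\sup_{h\in D}\nor{h(x)-h(t)} .
\]
Thus $x\mapsto\nor{K_x}$ and all balls are measurable. The operators from
$\C^n$ to $\hh_K$ form a separable normed space, isomorphic to $\hh_K^n$, and
$x\mapsto K_x$ preserves distances. So $(X,d)$ is separable, $\tau_K$ has a
countable base of balls, and open sets are measurable. The union of the null
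balls of this base is the largest null open set. Its complement is $S$. A
ball centred in $S$ is not contained in that union, so it is not null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Hilbert--Schmidt theorem gives a countable orthonormal basis $\{u_i\}$ of
$(\ker\LK)^\perp$ made of eigenvectors, with eigenvalues $\sigma_i>0$. The
function $f_i=\sigma_i^{-1}J^*u_i\in\hh_K$ is continuous by \eqref{lip} and
represents the class $u_i$. Hence a) and b) hold.

Now let $\{f_i\}$ be any family satisfying a) and b). Item ii) is \eqref{on}.

i) Let $C\subset S$ be compact and $r>0$. Cover $C$ by finitely many balls of
radius $r$ centred in $C$. They have positive measure and $\eps_F\to0$, so
\eqref{bound} gives $\nor{Q_FK_x}\le3r$ on $C$ for all large $F$. That is,
\begin{equation}\label{unif}
\nor{Q_FK_x}\to0\qquad\text{uniformly for }x\in C .
\end{equation}
By \eqref{rep} and the definition of $Q_F$, writing vectors as columns,
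\begin{equation}\label{rem}
K(x,t)-\sum_{i\in F}g_i(x)g_i(t)^*=K_x^*Q_FK_t=(Q_FK_x)^*(Q_FK_t).
\end{equation}
So \eqref{mercer} holds uniformly on $C\times C$. A compact subset of
$S\times S$ lies in $C\times C$, where $C$ is the union of its two
projections.

iii) Let $M$ be the closed span of $\{g_i\}$ in $\hh_K$. By \eqref{unif} with
$C=\{x\}$, we have $K_xy\in M$ for all $x\in S$ and $y\in\C^n$. If $S=X$,
these vectors span a dense subspace, so $M=\hh_K$.

iv) We use the restriction argument of \cite{Aro50}. For $x\in S$, the
vectors $K_j(\cdot,x)\in\hh_{K_j}$ have the same mutual inner products as the
vectors $K_xe_j\in M$. Hence $K_j(\cdot,x)\mapsto K_xe_j$ extends to a linear
isometry $V:\hh_{K_j}\to\hh_K$ with range in $M$, and
$(V^*g_i)(x)=\scal{g_i}{K_xe_j}_K=g_i^j(x)$ for $x\in S$. Parseval's identity
in $M$ now gives, for all $\varphi\in\hh_{K_j}$,
\[
\nor{\varphi}_{K_j}^2=\nor{V\varphi}_K^2
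=\sum_{i\in I}\abs{\scal{V\varphi}{g_i}_K}^2
=\sum_{i\in I}\abs{\scal{\varphi}{g_i^j|_S}_{K_j}}^2 .\qedhere
\]
\end{proof}

The three remarks below are not needed for the theorem.

\begin{remark}\label{unrestricted}
The proof of iv) works with $X$ in place of $S$ as soon as $K_xe_j\in M$ for
all $x\in X$. By the equality case of Bessel's inequality, this means that
$K(x,x)_{jj}=\sum_i\abs{g_i^j(x)}^2$ on $X$. The same condition is necessary
for the unrestricted frame property, as one sees by taking
$\varphi=K(\cdot,x)_{jj}$.
\end{remark}

\begin{remark}
The proof is quantitative. Suppose that $\nu(B(x,r))\ge cr^s$ for all
$x\in S$ and $0<r\le1$, with $c,s>0$. If $0<\eps_F\le1$, the choice
$r=\eps_F^{1/(s+2)}$ in \eqref{bound} shows that the remainder \eqref{rem}
has norm at most
\[
(2+c^{-1/2})^2\,\eps_F^{2/(s+2)}\qquad\text{on all of }S\times S .
\]
\end{remark}

\begin{remark}
It is noted in \cite{DUV} that $\C^n$ may be replaced by a separable Hilbert
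space $Y$ when every $K(x,x)$ is compact. Our proof covers this case, with
convergence in operator norm, if measurability and the integral \eqref{L} are
understood weakly. Indeed, finite dimension is used only twice: the operators
$K_x$ must lie in a separable space (Lemma~\ref{support}), and each $K_x^*$
must be compact (Lemma~\ref{embedding}). Both properties persist, since $K_x$
is compact when $K_x^*K_x$ is, and the compact operators from $Y$ to $\hh_K$
form a separable space.
\end{remark}

\section{Appendix}

The following factorization is well known \cite{CDT06,SS12}. We include its
proof to keep the paper self-contained.

\begin{lemma}\label{embedding}
The map $J:\hh_K\to L^2$ sending a function to its class is a compact
operator, and $(J^*u)(x)=\int_XK(x,t)u(t)\dd\nu(t)$ for all $u\in L^2$ and
all $x\in X$. In particular, $\LK=JJ^*$ is compact and positive on $L^2$.
\end{lemma}

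\begin{proof}
Each $h\in\hh_K$ is measurable and $\nor{h(x)}\le\nor{K_x}\nor{h}_K$, so $J$
is well defined and bounded by \eqref{nu}. If $h_k\to0$ weakly in $\hh_K$,
then $h_k(x)=K_x^*h_k\to0$ for every $x$, and
$\nor{h_k(x)}\le c\nor{K_x}$ with $c=\sup_k\nor{h_k}_K<+\infty$. By dominated
convergence $\nor{Jh_k}_2\to0$, so $J$ is compact. Finally, for $y\in\C^n$,
\begin{align*}
\scal{(J^*u)(x)}{y}=\scal{u}{JK_xy}_2
&=\int_X\scal{u(t)}{K(t,x)y}\dd\nu(t)\\
&=\int_X\scal{K(x,t)u(t)}{y}\dd\nu(t),
\end{align*}
where the integrals converge absolutely because $u$ and $K_xy$ are in $L^2$.
\end{proof}

\end{document}
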